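# A characterization of Calderón–Zygmund operators in the Bessel setting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betancor, Castro and Nowak showed that the basic maximal operators, square functions, Laplace transform type multipliers and Riesz transforms of the multi-dimensional Bessel operator are Calderón–Zygmund operators. Each of these is a Riesz transform composed with a vector-valued spectral multiplier. We find a necessary and sufficient condition for any such composition to be a Calderón–Zygmund operator, in all dimensions and for all type indices $\lambda\in(-1/2,\infty)^n$. The condition becomes strictly stronger as soon as one index is negative. We also characterize the non-radial Hankel multipliers that are Calderón–Zygmund operators, and the spectral multipliers that admit all Muckenhoupt weights.

## 1. Introduction

Harmonic analysis of the Bessel operator
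$$\Delta_\lambda=-\Delta-\sum_{i=1}^n\frac{2\lambda_i}{x_i}\frac{\partial}{\partial x_i}$$
goes back to Muckenhoupt and Stein [MS]. Its natural framework is the space of homogeneous type $(\mathbb R^n_+,d\mu_\lambda,|\cdot|)$, where $\mathbb R^n_+=(0,\infty)^n$ and $d\mu_\lambda=\prod x_i^{2\lambda_i}dx$. For $\lambda\in[0,\infty)^n$, Betancor, Castro and Nowak [BCN, Theorem 2.1] proved that
$$W_*^\lambda,\quad P_*^\lambda,\quad g^{\lambda,W}_{m,k,r},\quad g^{\lambda,P}_{m,k,r},\quad T^\lambda_{\mathcal M},\quad R^\lambda_m \tag{1.1}$$
are Calderón–Zygmund operators on this space. Castro and Szarek [CS] carried the theory over to $\lambda\in(-1/2,\infty)^n$.

All the operators (1.1) have the form $R_mF(\sqrt{\Delta_\lambda})$, with an analytic symbol $F$ taking values in a Banach space. Our main result, Theorem 2.1, determines exactly which symbols can replace these. Theorem 2.2 answers the same question for Hankel multipliers that need not be radial. Theorem 2.3 treats Hölder kernels and weighted inequalities.

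Earlier work on rough symbols concerns mapping properties. Hörmander type theorems were obtained by Dziubański, Preisner and Wróbel [DPW] and, for all type indices, by Kania and Preisner [KP]. In dimension one, Garrigós and Seeger [GS] characterized the $L^p$ multipliers in a range of $p$. We take from them the idea of stating conditions through the one-dimensional Fourier transform of the symbol.

Our upper bounds start from the use of Schläfli's formula in [NS, BCN]. For negative indices, [CS] replaces that formula by means of a recurrence relation, which costs derivatives of the symbol. We keep the formula as a distributional identity and estimate it without loss. We then invert it to obtain the necessary conditions.

The results are stated in Section 2. Section 3 develops the kernel formulas and their inversion, and Section 4 contains the proofs of the theorems.

We write $X\lesssim Y$ if $X\le CY$ with an inessential constant $C$, and $X\simeq Y$ if also $Y\lesssim X$. Further, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and $\chi\in C_c^\infty(\mathbb R)$ is a fixed even function equal to $1$ near $0$. A function on $\mathbb R^n$ is called even if it is even in each variable.

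## 2. Preliminaries and main results

Let $n\ge1$ and $\lambda\in(-1/2,\infty)^n$. Put $I=\{i:\lambda_i<0\}$, $\lambda_i^+=\max(\lambda_i,0)$, and
$$Q=n+2\sum_i\lambda_i,\qquad \Lambda=-\sum_{i\in I}\lambda_i,\qquad D=Q+2\Lambda=n+2\sum_i\lambda_i^+,\qquad a=\frac{D+1}2 .$$
The balls have measure $V(x,R)=\mu_\lambda(B(x,R))\simeq R^n\prod(x_i+R)^{2\lambda_i}$. Hence $t^c\lesssim V(x,tR)/V(x,R)\lesssim t^D$ for $t\ge1$, with some $c>0$.

Let $\mathcal J_d(r)=r^{1-d/2}J_{d/2-1}(r)$. The Hankel transform
$$h_\lambda f(z)=\int f(x)\prod_i\mathcal J_{2\lambda_i+1}(x_iz_i)\,d\mu_\lambda(x)$$
is an isometric involution of $L^2(d\mu_\lambda)$. We set $T_Mf=h_\lambda(Mh_\lambda f)$ and $L=\sqrt{\Delta_\lambda}$, so that $F(L)=T_{F(|\cdot|)}$. The Riesz transforms $R_m=\partial^mL^{-|m|}$, $m\in\mathbb N^n$, are bounded on $L^2(d\mu_\lambda)$ [BCN, CS], and $R_0$ is the identity. The heat kernel has integral one and satisfies (see [KP])
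$$0<W_t(x,y)\lesssim V(y,\sqrt t)^{-1}e^{-c|x-y|^2/t}.\tag{2.1}$$

Let $\mathbb B$ be a Banach space and $0<\delta\le1$. A $\mathbb B$-valued kernel is *$\delta$-standard* if $\|K(x,y)\|\lesssim V(x,|x-y|)^{-1}$ and
$$\|K(x,y)-K(x',y)\|+\|K(y,x)-K(y,x')\|\lesssim\Big(\frac{|x-x'|}{|x-y|}\Big)^\delta\frac1{V(x,|x-y|)}$$
for $|x-y|>2|x-x'|$. An operator $T$ has kernel $K$ if $Tf(x)=\int K(x,y)f(y)\,d\mu_\lambda(y)$ for $f\in L_c^\infty$ and a.e. $x\notin\operatorname{supp}f$. As in [BCN], a *Calderón–Zygmund operator* is one that is bounded from $L^r$ to $L^r_{\mathbb B}$ for some $1<r<\infty$ and has a $1$-standard kernel.

All symbols are bounded and strongly measurable. For a $\mathbb B$-valued $M$, the notation $T=R_mT_M$ means that $T$ is bounded from $L^r$ to $L^r_{\mathbb B}$ for some $1<r<\infty$, and that
$$\langle Tf,b\rangle=R_mT_{\langle M,b\rangle}f,\qquad b\in\mathbb B^*,\quad f\in L^2\cap L^r.$$
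If $\mathbb B$ is a Hilbert space, such a $T$ always exists. A condition imposed on a $\mathbb B$-valued symbol is understood to hold for $\langle M,b\rangle$, uniformly in $\|b\|\le1$.

For $\theta\in\mathbb R$ consider the tempered distribution
$$\mathcal C_\theta F(\tau)=\int_0^\infty F(s)\,s^{a}\cos(\tau s-\theta)\,ds .$$
We say that $F$ satisfies $(C_\theta)$ if $\mathcal C_\theta F$ is a function on $(0,\infty)$ and
$$|\mathcal C_\theta F(\tau)|\lesssim\tau^{-a-1},\qquad\tau>0 .$$
This condition is invariant under dilations of $F$.

**Theorem 2.1.** *Let $m\in\mathbb N^n$, $F\colon(0,\infty)\to\mathbb B$ and $T=R_mF(L)$.*

*(a) If all $\lambda_i\ge0$, then $T$ is a Calderón–Zygmund operator if and only if $F$ satisfies $(C_\theta)$ with $\theta=(D+2|m|+1)\pi/4$.*

*(b) If some $\lambda_i<0$, then $T$ is a Calderón–Zygmund operator if and only if $F$ satisfies both $(C_0)$ and $(C_{\pi/2})$.*

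*In both cases the best constants in the kernel estimates and in the condition on $F$ are comparable after adding $\|F\|_\infty$ to each.*

For general multipliers we need the local Hilbert transform
$$Hg(t)=\mathrm{p.v.}\int_{t/2}^{3t/2}\frac{g(r)}{t-r}\,dr,\qquad t>0 .$$
Let $H_S$ denote its application in each variable $x_i$ with $i\in S$. We say that $h_{\lambda^+}M$ equals a function $k$ away from the origin if $\int M\,h_{\lambda^+}f\,d\mu_{\lambda^+}=\int kf\,d\mu_{\lambda^+}$ for all even $f\in C_c^\infty(\mathbb R^n\setminus\{0\})$.

**Theorem 2.2.** *Let $M\colon\mathbb R^n_+\to\mathbb B$. Then $T_M$ is a Calderón–Zygmund operator if and only if $h_{\lambda^+}M$ equals, away from the origin, a locally Lipschitz function $k$ such that $|k(x)|\lesssim|x|^{-D}$ and, for every $S\subset I$ including $S=\emptyset$,*
$$|H_S\nabla k(x)|\lesssim|x|^{-D-1}\prod_{i\in S}\Big(\frac{x_i}{|x|}\Big)^{2\lambda_i}\quad\text{a.e.}\tag{2.2}$$

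Finally, for $\delta\in\mathbb R$ we say that $F$ satisfies $(Z_\delta)$ if, for every $\eta\in C_c^\infty(0,\infty)$,
$$\sup_{t>0}\Big|\int F(ts)\eta(s)e^{i\tau s}ds\Big|\lesssim\langle\tau\rangle^{-a-\delta},\qquad\tau\in\mathbb R .$$

**Theorem 2.3.** *Let $T=R_mF(L)$.*

*(a) For $0<\delta<1$, $T$ has a $\delta$-standard kernel if and only if $F$ satisfies $(Z_\delta)$.*

*(b) Let $D>1$ and let $F$ be scalar. Then $F$ satisfies $(Z_\delta)$ for all $\delta<0$ if and only if $T$ is bounded on $L^p(wd\mu_\lambda)$ for all $1<p<\infty$ and $w\in A_p(d\mu_\lambda)$, uniformly over weights with bounded $A_p$ constant.*

The assumption $D>1$ excludes only the case $n=1$, $\lambda\le0$. We record some consequences of Theorem 2.1.

**The operators (1.1).** Their symbols are
$$\{e^{-ts^2}\}_t,\quad\{e^{-ts}\}_t,\quad\{\pm s^{2k+|m|}e^{-ts^2}\}_t,\quad\{\pm s^{k+|m|}e^{-ts}\}_t,\quad\mathcal M,\quad1,$$
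with values in the spaces specified in [BCN]. Each satisfies $\|s^jF^{(j)}(s)\|\le C_j$ for all $j$. A dyadic decomposition gives
$$\|\mathcal C_\theta F(\tau)\|\lesssim\sum_{j\in\mathbb Z}2^{j(a+1)}\langle2^j\tau\rangle^{-a-2}\lesssim\tau^{-a-1}.$$
Thus, given the initial $L^r$ bounds, Theorem 2.1 contains the main theorems of [BCN] and [CS].

**Conditions (a) and (b) are different.** Let $F(s)=(1-\chi(s))s^{-a-1}\sin(s-\theta_0)$. By the product formula for sine and cosine, $\mathcal C_\theta F$ decreases rapidly at $+\infty$, and on $(0,2)$ it equals
$$\tfrac12\sin(\theta-\theta_0)\log\frac1{|1-\tau|}+O(1).$$
So $(C_\theta)$ holds exactly when $\theta-\theta_0\in\pi\mathbb Z$. Take $\theta_0=(D+1)\pi/4$. Then $R_mF(L)$ is a Calderón–Zygmund operator if and only if $|m|$ is even and all $\lambda_i\ge0$.

**Bochner–Riesz means.** For $F(s)=(1-s^2)_+^\gamma$, $\gamma\ge0$, we have
$$\mathcal C_\theta F(\tau)=c\tau^{-\gamma-1}\cos(\tau-\theta')+O(\tau^{-\gamma-2}+\tau^{-a-1}),\qquad\tau\to\infty,$$
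with $c\ne0$. Hence $R_m(1-\Delta_\lambda)_+^\gamma$ is a Calderón–Zygmund operator if and only if $\gamma\ge(D+1)/2$.

## 3. Preparatory facts and results

The first lemma allows us to work with scalar symbols from now on.

**Lemma 3.1.** *(i) An operator $T\colon L^r\to L^r_{\mathbb B}$ has a $\delta$-standard kernel if and only if the operators $\langle T\,\cdot,b\rangle$, $\|b\|\le1$, have uniformly $\delta$-standard kernels.*

*(ii) A weak limit on $L^2$ of scalar operators with uniformly $\delta$-standard kernels has a $\delta$-standard kernel.*

*Proof.* For the nontrivial direction of (i), let $x\ne y$ and consider
$$V(x,\varepsilon)^{-1}V(y,\varepsilon)^{-1}\int_{B(x,\varepsilon)}T\mathbf 1_{B(y,\varepsilon)}\,d\mu_\lambda .$$
By the uniform scalar estimates, these vectors are Cauchy in $\mathbb B$ as $\varepsilon\to0$. Their limit is the required kernel. Part (ii) follows from the Arzelà–Ascoli theorem. ∎

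We use the following facts from [W]. First, $\mathcal J_d'(r)=-r\mathcal J_{d+2}(r)$. Second,
$$\mathcal J_d(r)=\sum_\pm e^{\pm i(r-(d-1)\pi/4)}\sigma_\pm(r),\qquad r\ge1,\tag{3.1}$$
where $\sigma_\pm$ are classical symbols with leading term $(2\pi)^{-1/2}r^{-(d-1)/2}$. Third, let
$$\Omega_\nu(u)=\frac{(1-u^2)_+^{\nu-1}}{\sqrt\pi\,2^{\nu-1/2}\Gamma(\nu)},$$
continued analytically in $\nu$. This is a distribution supported in $[-1,1]$, and a positive measure if $\nu\ge0$. It satisfies $\langle\Omega_\nu,e^{i\xi u}\rangle=\mathcal J_{2\nu+1}(\xi)$. Put $\Omega_\lambda=\bigotimes\Omega_{\lambda_i}$ and
$$q=q(x,y,u)=|x-y|^2+\sum_ib_i(1+u_i),\qquad b_i=2x_iy_i .$$
For integers $j\ge|m|/2$ define $\kappa_j^F$ by
$$\kappa_j^F(r^2)=(-2)^{-j}\int_0^\infty F(s)\mathcal J_{Q+2j}(rs)\,s^{Q+2j-|m|-1}ds .$$

**Lemma 3.2.** *Let $F$ be bounded and rapidly decreasing at infinity. Then $R_mF(L)$ has a kernel $K_F$ that is smooth up to the boundary. If $\partial^\gamma$ is a derivative in $(x,y)$ and $N=|m|+|\gamma|$, then*
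$$\partial^\gamma K_F(x,y)=\sum_{N/2\le j\le N}\langle\Omega_\lambda,P_j\,\kappa_j^F(q)\rangle .\tag{3.2}$$
*Here $P_j$ is a sum of products of a polynomial in $u$ and $2j-N$ first derivatives of $q$ in $(x,y)$. The top coefficient is $P_N=(\nabla_xq)^m(\nabla_{x,y}q)^\gamma$.*

*Proof.* Let first $m=0$. The formula $K_F=\langle\Omega_\lambda,\kappa_0^F(q)\rangle$ holds for $F(s)=e^{-ts^2}$, since it is then the explicit formula
$$W_t(x,y)=(2t)^{-Q/2}\langle\Omega_\lambda,e^{-q/4t}\rangle .$$
For fixed $x,y$, both sides are integrals of $F$ against locally integrable functions of polynomial growth. By uniqueness for the Laplace transform, they agree for all $F$.

For general $m$, and $F$ vanishing near $0$, apply this to $s^{-|m|}F$ and differentiate. Formula (3.2) follows because $\kappa_j'=\kappa_{j+1}$ and $q$ is quadratic in $(x,y)$. The restriction near $0$ is removed by dominated convergence, since $Q+2j-|m|>0$. ∎

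Let $\mathcal A$ be the algebra of functions that coincide, on each of the half-lines $\pm\xi\ge-1$, with the Fourier transform of a finite measure. Its norm is the infimum of the larger of the two total variations. Dilations $\omega\mapsto\omega(b\,\cdot)$ with $0<b\le1$ do not increase this norm. The algebra contains the exponentials $e^{ic\xi}$. It also contains every classical symbol of order $0$, because on a half-line such a symbol is a constant plus a function in $W^{1,2}$.

**Lemma 3.3.** *Let $-1/2<\nu<0$ and let $p$ be a polynomial. The functions $\langle\xi\rangle^{\nu}\langle\Omega_\nu,p(u)e^{ib\xi u}\rangle$, $0<b\le8$, form a bounded subset of $\mathcal A$.*

*Proof.* For $b=8$ the function belongs to $\mathcal A$ by (3.1) and its derivatives. For $b=8c$, $c\le1$, it is the dilate of that function by $c$, multiplied by
$$\Big(\frac{\langle c\xi\rangle}{\langle\xi\rangle}\Big)^{|\nu|}=\exp\Big(|\nu|\int_0^\infty(\cos\xi t-1)\frac{e^{-t}-e^{-t/c}}t\,dt\Big).$$
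This factor is the Fourier transform of a probability measure. ∎

Write $1=\pi_++\pi_-$, where $\pi_\pm$ are smooth and supported in $\pm\xi\ge-1$. Let $S_\pm$ be the Fourier multipliers with symbols $\langle\xi\rangle^\Lambda\pi_\pm(\xi)$. Set
$$\|g\|_*=\|S_+g\|_\infty+\|S_-g\|_\infty\quad\text{if }I\ne\emptyset,\qquad\|g\|_*=\|g\|_\infty\quad\text{if }I=\emptyset .$$

**Lemma 3.4.** *Let $g$ be smooth and supported in $[-4,4]$. Let $P$ be a product of a polynomial in $u$ and $l$ first derivatives of $q$ in $(x,y)$. Then*
$$|\langle\Omega_\lambda,P\,g(q/R^2)\rangle|\lesssim\frac{R^{Q+l}}{V(x,R)}\|g\|_*,$$
*and the left side vanishes if $|x-y|>2R$.*

*Proof.* The last claim is clear. By homogeneity we may take $R=1$ and $|x-y|\le2$. Then $1+b_i\simeq(1+x_i)^2\simeq(1+y_i)^2$. We have $\frac12\partial_{x_i}q=(x_i-y_i)+y_i(1+u_i)$, and similarly for $\partial_{y_i}q$. So $P$ is a combination, with bounded coefficients, of monomials in the variables $(1+b_i)(1+u_i)$.

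On the part of the cube where $q\le4$, these variables are at most $6$. We may therefore take $P=\prod\zeta_i((1+b_i)(1+u_i))$, where $\zeta_i$ is a monomial, cut off smoothly between $|t|=7$ and $|t|=8$ if $b_i>8$. The quantity to be estimated becomes
$$\frac1{2\pi}\int\hat g(\xi)e^{i\xi|x-y|^2}\prod_i\omega_i(\xi)\,d\xi,\qquad\omega_i(\xi)=\big\langle\Omega_{\lambda_i},\zeta_i((1+b_i)(1+u))e^{i\xi b_i(1+u)}\big\rangle .$$

If $\lambda_i\ge0$, then $\omega_i$ is the Fourier transform of a measure of variation $\lesssim(1+b_i)^{-\lambda_i}$. If $\lambda_i<0$, we claim that
$$\|\langle\xi\rangle^{\lambda_i}\omega_i\|_{\mathcal A}\lesssim(1+b_i)^{-\lambda_i}.$$
For $b_i\le8$ this is Lemma 3.3. For $b_i>8$ the cutoff removes the endpoint $u=1$. The substitution $t=b_i(1+u)$ then gives
$$\omega_i(\xi)=b_i^{-\lambda_i}\langle t_+^{\lambda_i-1},\phi(t)e^{i\xi t}\rangle,$$
with $\phi$ in a bounded subset of $C_c^\infty$. The last pairing is a classical symbol of order $-\lambda_i$, uniformly in $b_i$. This proves the claim.

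Finally, $\prod(1+b_i)^{-\lambda_i}\simeq V(x,1)^{-1}$. This finishes the proof if $I=\emptyset$. Otherwise insert $\pi_++\pi_-$ in the integral. It becomes a sum of integrals of $S_\pm g$ against measures of variation $\lesssim V(x,1)^{-1}$. ∎

Choose a smooth $\beta$ supported in $[1/4,4]$ with $\sum_{R\in2^{\mathbb Z}}\beta(q/R^2)=1$ for $q>0$. Put $F^R=F(\cdot/R)$. Since $\kappa_j^F(R^2q)=R^{|m|-Q-2j}\kappa_j^{F^R}(q)$, Lemmas 3.2 and 3.4 give
$$|\partial^\gamma K_F(x,y)|\lesssim\sum_{R\in2^{\mathbb Z},\ R\ge|x-y|/2}\frac{R^{-|\gamma|}}{V(x,R)}\max_{N/2\le j\le N}\|\beta\kappa_j^{F^R}\|_* .\tag{3.3}$$

To compare these norms with $(C_\theta)$ we use the calculus of classical pseudodifferential operators in one variable [T]. By a *map of order $\nu$* we mean a map from $L^\infty(0,\infty)$ to $\mathcal D'(0,\infty)$ of the form
$$AF(r)=\int_{\mathbb R}\sigma(r,\xi)F(|\xi|)e^{ir\xi}d\xi .$$
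Here $\sigma$ is a classical symbol of order $\nu$, plus a term supported in $|\xi|\le1$ whose $r$-derivatives have integrable majorants, locally uniformly in $r$. We say that $A$ has *phase $\theta$* on an open interval $J$ if its principal symbol is $c(r)|\xi|^\nu e^{-i\theta\operatorname{sgn}\xi}$ with $c\ne0$ on $J$.

This class is stable under composition with properly supported classical pseudodifferential operators in $r$, or equivalently in $r^2$. Orders add and principal symbols multiply. In particular:

- $\mathcal C_\theta$ has order $a$ and phase $\theta$.
- By (3.1), $F\mapsto\kappa_j^F(r^2)$ has order $a-\Lambda-1+j-|m|$ and phase $(Q+2j-1)\pi/4$.
- The maps $F\mapsto S_\pm(\beta\kappa_j^F)(r^2)$ have order $a-1+j-|m|$.

The convolution kernels of $S_\pm$ are integrable away from $0$. Consequently
$$\|\beta\kappa_j^F\|_*\lesssim\sum_A\sup_{1/4\le r\le4}|AF(r)|,\tag{3.4}$$
where $A$ runs over the maps in the last two items, and only the first of these is needed if $I=\emptyset$.

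**Lemma 3.5.** *Let $A_1,A_2$ have order $\nu$ and phases $\theta_1,\theta_2$ on $J$, with $\theta_1-\theta_2\notin\pi\mathbb Z$.*

*(i) If $A_1F\in L^\infty(J)$, then $AF\in L^\infty_{\rm loc}(J)$ whenever $A$ has order less than $\nu$, or order $\nu$ and phase $\theta_1$.*

*(ii) If also $A_2F\in L^\infty(J)$, then $AF\in L^\infty_{\rm loc}(J)$ for every $A$ of order $\nu$.*

*The bounds are controlled by the assumed ones and by $\|F\|_\infty$.*

*Proof.* Since $A_1$ is elliptic, the parametrix construction gives $A=BA_1$ on $J$, modulo a map bounded from $L^\infty$ to $C^\infty(J)$. In case (i), $B$ is multiplication by a smooth function plus an operator of negative order. The kernel of the latter has an integrable singularity, so $B$ preserves $L^\infty_{\rm loc}$.

For (ii), the functions $e^{-i\theta_1\operatorname{sgn}\xi}$ and $e^{-i\theta_2\operatorname{sgn}\xi}$ span all functions of $\operatorname{sgn}\xi$. Hence $A-c_1(r)A_1-c_2(r)A_2$ has order $\nu-1$ for suitable smooth $c_1,c_2$, and (i) applies. ∎

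We now recover the symbol from the kernel. Let
$$\Sigma=\{(x,y):\ x_i>y_i>0\text{ for }i\in I,\quad x_i>y_i=0\text{ for }i\notin I\}.$$
For $e\in\{\pm1\}^I$ put $q_e=|x|^2+|y|^2+2\sum_{i\in I}e_ix_iy_i$. Fix $0\le\phi\in C_c^\infty(\Sigma)$ such that $\{\phi>0\}$ meets every level set $\{q_e=r^2\}$ with $1/2\le r\le4$. Define the push-forward $\mathcal P_e$ by
$$\langle\mathcal P_eU,\psi\rangle=\int_\Sigma\phi\,U\,\psi(\sqrt{q_e}),$$
with Lebesgue measure on $\Sigma$. Since $q_e$ is a submersion, $\mathcal P_e$ preserves $L^p$ and Hölder regularity.

**Lemma 3.6.** *Let $l\in\{0,1\}$. There is a map $A_{l,e}$ of order $a-1+l$, whose phase on $(1/2,4)$ is*
$$\theta_{l,e}=\frac\pi4(Q+2|m|+2l-1)+\frac\pi2\sum_{i\in I}e_i\lambda_i,$$
*such that $\mathcal P_e\partial_{x_1}^lK_F=A_{l,e}F$ for all $F$ as in Lemma 3.2.*

*Proof.* On $\Sigma$, neither $q$ nor the coefficients $P_j$ depend on the $u_i$ with $i\notin I$. On $\operatorname{supp}\phi\times[-1,1]^n$ the values of $q$ lie in a compact subset of $(0,\infty)$. Cut off $\kappa_j^F$ outside a neighbourhood of this set, and write it as a Fourier integral in (3.2). By (3.1),
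$$\langle\Omega_\lambda,P_je^{i\xi q}\rangle=\sum_{e'\in\{\pm1\}^I}e^{i\xi q_{e'}}\sigma_{j,e'}(x,y,\xi).$$
Here $\sigma_{j,e'}$ is a classical symbol of order $\Lambda$ with principal part
$$c\,P_j(x,y,e')\prod_{i\in I}|b_i\xi|^{-\lambda_i}\exp\Big(-\frac{i\pi}2e_i'\lambda_i\operatorname{sgn}\xi\Big),\qquad c>0 .$$

For $i\in I$ we have $(\partial_{x_i},\partial_{y_i})q_e=2(x_i+e_iy_i)(1,e_i)$. So $dq_e$ and $dq_{e'}$ are linearly independent on $\Sigma$ when $e'\ne e$. Integration by parts along the level sets of $q_e$ shows that the terms with $e'\ne e$ give smoothing operators.

The term $e'=e$ gives a classical pseudodifferential operator of order $\Lambda$ acting on $\kappa_j^F$. Its symbol is the integral of $\phi\,\sigma_{j,e}$ over the level set. The highest total order comes from $j=N=|m|+l$. Since $P_N(x,y,e)>0$ on $\Sigma$, this integral has a nonvanishing principal part for $1/2<r<4$. Multiplying by the principal symbol of $F\mapsto\kappa_N^F(r^2)$ gives the stated order and phase. ∎

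The last lemma is one-dimensional and serves for Theorem 2.2. For $\nu>-1/2$ and an even Schwartz function $g$, let $E^\nu_{x,y}(g)$ be the kernel at $(x,y)$ of the Hankel multiplier of index $\nu$ with symbol $h_{\nu^+}g$.

**Lemma 3.7.** *There are measures, depending on $x$ and $y$, such that*
$$E^\nu_{x,y}(g)=\int g\,d\alpha_0+\int Hg\,d\alpha_0',\qquad\partial_xE^\nu_{x,y}(g)=\int g'\,d\alpha_1+\int H(g')\,d\alpha_1' .$$
*They are supported in $[|x-y|/8,\infty)$, and*
$$|\alpha_l|([0,R])\lesssim R^{2\nu^+}(x+y+R)^{-2\nu}.$$
*If $\nu\ge0$, then $\alpha_l'=0$. If $\nu<0$, then $\alpha_l'$ is supported where $t\simeq x+y$ and has variation $\lesssim(x+y)^{-2\nu}$. If moreover $|x-y|\le(x+y)/2$, then $\alpha'_l$ is a point mass at $x+y$ of modulus $\simeq(x+y)^{-2\nu}$.*

*Proof.* For $\nu\ge0$, Lemma 3.2 gives $E^\nu_{x,y}(g)=\int g(\sqrt q)\,d\Omega_\nu$. It suffices to note that $\sqrt q\ge|x-y|$, $|\partial_x\sqrt q|\le1$ and $\Omega_\nu\{q\le R^2\}\lesssim\min(1,R^2/xy)^\nu$.

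Let $\nu<0$ and $d=2\nu+1$. By homogeneity assume $x+y=1$. The two functionals are $\langle w_0,g\rangle$ and $\langle w_1,g'\rangle$, where $w_0$ is even and $w_1$ is odd. Up to constants,
$$\hat w_0(z)=|z|^{2\nu}\mathcal J_d(xz)\mathcal J_d(yz),\qquad\hat w_1(z)=|z|^{2\nu}\mathcal J_d'(xz)\mathcal J_d(yz).$$
Thus $w_l$ is the convolution of $|t|^{-1-2\nu}$ with a distribution supported in $[-1,1]$, and these distributions form a bounded family. So $|w_l(t)|\lesssim|t|^{-1-2\nu}$ for $|t|\ge2$.

Next, $h_\nu h_0g(r)=c\int_r^\infty g(t)(t^2-r^2)^{-\nu-1}t\,dt$, as one checks on Gaussians. With Lemma 3.2 this shows that $w_0$ vanishes for $|t|<|x-y|$. So does $w_1$, because it is odd and $w_1'=-\partial_xw_0$. It remains to describe $w_l$ on $[|x-y|,3]$.

Suppose $|x-y|>1/2$. Replacing $|z|^{2\nu}$ by $\langle z\rangle^{2\nu}$ changes $\hat w_l$ by a function bounded in $L^1$. By Lemma 3.3 the new function is bounded in $\mathcal A$. Take $\zeta\in C_c^\infty(1/4,3)$ equal to $1$ near $[1/2,2]$. The convolution kernel of $\pi_\pm$ is a point mass plus $\mathrm{p.v.}\,\psi(t)/t$, with $\psi$ a Schwartz function. Therefore
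$$|\langle w_l,\zeta f\rangle|\lesssim\sup_{[1/8,5]}|f|+\sup_{[1/4,3]}|Hf| .$$
The Hahn–Banach theorem now provides the measures.

Suppose $|x-y|\le1/2$. By (3.1), modulo functions bounded in $L^1+L^2$, the functions $\hat w_0$ and $\hat w_1$ are nonzero constant multiples of $(xy)^{-\nu}$ times
$$\cos((x-y)z)+\cos(z-\pi\nu\operatorname{sgn}z)\quad\text{and}\quad\sin((x-y)z)+\sin(z-\pi\nu\operatorname{sgn}z),$$
respectively. Hence on $[0,3]$ the distribution $w_l$ is a measure of uniformly bounded variation plus $c(xy)^{-\nu}\sin(\pi\nu)\,\mathrm{p.v.}\,(1-t)^{-1}$, with $c\ne0$. Since $\sin\pi\nu\ne0$, the lemma follows. ∎

## 4. Proofs of the theorems

### 4.1. Proof of Theorem 2.1

**Step 1. Truncation.** We show that $(C_\theta)$ passes from $F$ to $\chi(\cdot/t)F$, uniformly in $t$. By dilation take $t=1$. Then
$$\mathcal C_\theta(\chi F)(\tau)=\langle\mathcal C_\theta F,\psi(\cdot-\tau)\rangle,\qquad\hat\psi=\chi .$$
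For $\tau\le1$ this is $O(\|F\|_\infty)$. For $\tau>1$, split $\psi(\cdot-\tau)$ smoothly into a part supported in $[\tau/2,2\tau]$ and a remainder whose Schwartz seminorms decrease rapidly in $\tau$. Both parts contribute $O(\tau^{-a-1})$.

**Step 2. Sufficiency.** By Step 1 and Lemma 3.1 we may replace $F$ by $(\chi(s/t)-\chi(ts))F(s)$, provided the estimates are uniform as $t\to\infty$. Then (3.3) applies, and all the dilates $F^R$ satisfy the hypothesis uniformly.

Let $j\le|m|+1$. In case (a), the map in (3.4) either has order less than $a$, or has order $a$ and phase $(D+2|m|+1)\pi/4$. In case (b), all the maps in (3.4) have order at most $a$. In both cases Lemma 3.5 gives $\|\beta\kappa_j^{F^R}\|_*\lesssim1$. Summing in (3.3), we obtain
$$|K_F(x,y)|+|x-y|\,|\nabla_{x,y}K_F(x,y)|\lesssim V(x,|x-y|)^{-1}.$$
Thus $K_F$ is $1$-standard.

**Step 3. Necessity.** Let $T$ have a $\delta$-standard kernel $K$, for any $0<\delta\le1$. Off the diagonal, $K$ extends continuously to the boundary. Put $F_t(s)=e^{-ts^2}F(s)$. Then $K_{F_t}(\cdot,y)=T(W_t(\cdot,y))$, also for boundary points $y$.

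On $\operatorname{supp}\phi$ we have $|x-y|\ge c_0>0$. By (2.1), the part of $W_t(\cdot,y)$ outside $B(y,c_0/4)$ tends to $0$ in $L^2$ as $t\to0$, uniformly in the relevant $y$. The other part is an approximate identity, and the kernel representation applies to it. Hence $K_{F_t}\to K$ in $L^1(\operatorname{supp}\phi)$. Passing to the limit in Lemma 3.6 gives, in the sense of distributions,
$$A_{l,e}F=\mathcal P_e\partial_{x_1}^lK,\qquad l=0,1.\tag{4.1}$$

Now let $\delta=1$. Then $\partial_{x_1}K$ is bounded on $\operatorname{supp}\phi$, so every $A_{1,e}F$ is bounded. If $I=\emptyset$, the phase of this map is $(D+2|m|+1)\pi/4$. If $i\in I$, changing the sign of $e_i$ changes the phase by $\pm\pi\lambda_i\notin\pi\mathbb Z$.

By Lemma 3.5, $\mathcal C_\theta F$ is bounded on $[1,2]$, for the stated $\theta$ in case (a) and for all $\theta$ in case (b). The same bound holds for $F(t\,\cdot)$, since conjugation by a dilation preserves the standard estimates. As
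$$\mathcal C_\theta[F(t\,\cdot)](\tau)=t^{-a-1}\mathcal C_\theta F(\tau/t),$$
condition $(C_\theta)$ follows. All the estimates are linear in the constants involved, which gives the last assertion of the theorem. ∎

### 4.2. Proof of Theorem 2.2

**Step 1. Necessity for $S=\emptyset$.** Suppose that $T_M$ has a $1$-standard kernel $K$. We first show that this property persists when a negative index, say $\lambda_1$, is replaced by $0$. The argument is a transplantation in the spirit of [KST].

For $f\in C_c^\infty(\mathbb R)$ put $f_N(x)=x^{-\lambda_1}f(x-N)$. The function $r^{\lambda_1}\mathcal J_{2\lambda_1+1}(r)-\sqrt{2/\pi}\cos(r-\pi\lambda_1/2)$ belongs to $L^2(dr)$. Therefore, with an error tending to $0$ in $L^2(dz)$,
$$z^{\lambda_1}h_{\lambda_1}f_N(z)=\sqrt{2/\pi}\int f(x)\cos\big((x+N)z-\pi\lambda_1/2\big)\,dx+o(1).$$
Test $T_M$ on tensor products whose first factors have the form $f_N$. By the Riemann–Lebesgue lemma, the limit is the multiplier $M(|z_1|,z')$ on $\mathbb R\times\mathbb R^{n-1}_+$, with the Fourier transform in the first variable.

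The corresponding translates of $(x_1y_1)^{\lambda_1}K(x,y)$ converge along a subsequence to a $1$-standard kernel on that space, by the Arzelà–Ascoli theorem. Restricting to functions even in $x_1$ proves the claim.

Repeating this, we reach the index $\lambda^+$, with some $1$-standard kernel $K^+$. For this index, $h_{\lambda^+}(e^{-t|z|^2}M)=c\,T_M(W_t(\cdot,0))$. As in Step 3 of Section 4.1, this converges to $k=cK^+(\cdot,0)$, locally in $L^2$ away from the origin. Thus
$$|k(x)|+|x|\,|\nabla k(x)|\lesssim|x|^{-D}.\tag{4.2}$$

**Step 2. A formula for the kernel.** From now on we may assume (4.2) in both directions of the theorem. We may also replace $k$ by a smooth average of the functions $k(\rho_1x_1,\dots,\rho_nx_n)$, with $\rho$ near $(1,\dots,1)$. Indeed, this preserves (2.2) and the standard estimates uniformly, and both pass to the limit. After this averaging $k$ is smooth in $\mathbb R^n_+$ and $|x^\gamma\partial^\gamma\nabla k|\le C_\gamma|x|^{-D-1}$. The constants $C_\gamma$ will be used only to justify convergence.

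We claim that $T_M$ has the kernel
$$K(x,y)=\sum_{S\subset I}\int H_Sk\;d\Big(\bigotimes_{i\in S}\alpha_0'\otimes\bigotimes_{i\notin S}\alpha_0\Big),\tag{4.3}$$
where the $i$-th measure comes from Lemma 3.7 with data $(\lambda_i,x_i,y_i)$. We also claim that $K$ is continuous off the diagonal. Finally, where $x_i\ne y_i$ for all $i$, the derivative $\partial_{x_l}K$ is given by the same formula with $\partial_lk$ in place of $k$, and with $\alpha_1,\alpha_1'$ in the $l$-th variable.

A mixed difference of a Lipschitz function is controlled by the smallest increment, hence by the geometric mean of the increments. So (4.2) implies $|H_Sk|\lesssim|x|^{-D}$. The product measure in (4.3) is supported in $|t|\ge|x-y|/8$. Its variation on $|t|\simeq R$ is at most a constant times
$$\prod_{i\notin S}R^{2\lambda_i^+}(x_i+R)^{-2\lambda_i}\prod_{i\in S}(x_i+y_i)^{-2\lambda_i}\lesssim\frac{R^D}{V(x,R)}.\tag{4.4}$$
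Hence (4.3) converges and $|K(x,y)|\lesssim V(x,|x-y|)^{-1}$.

Extend $k$ evenly, cut it off smoothly to $1/N\le|x|\le N$, and mollify at scale $N^{-2}$. The resulting functions $k_N$ satisfy (4.2) uniformly. For them the claims follow by taking tensor products in Lemma 3.7. By (4.4), their kernels $K_N$ converge to $K$ locally uniformly off the diagonal. Their gradients converge locally uniformly where all $x_i\ne y_i$, since there the measures stay away from the coordinate hyperplanes.

It remains to identify $K$ as the kernel of $T_M$. Let $f,g\in C_c^\infty(\mathbb R^n_+)$ be tensor products with disjoint supports, and put
$$\Psi=z^{2\lambda-2\lambda^+}h_\lambda f\,h_\lambda g\in L^1(d\mu_{\lambda^+}),\qquad\Phi=h_{\lambda^+}\Psi .$$
Then $\Phi$ is smooth and even. By the proof of Lemma 3.7, it vanishes near $0$, has compact support in the variables $t_i$ with $i\notin I$, and is $O(\prod_{i\in I}\langle t_i\rangle^{-1-2\lambda_i})$. Since $D>2\Lambda$, the product $k\Phi$ is integrable. Cutting off $\Phi$ at infinity amounts to mollifying $\Psi$, so the definition of $k$ yields
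$$\int T_Mf\cdot g\,d\mu_\lambda=\int M\Psi\,d\mu_{\lambda^+}=\int k\Phi\,d\mu_{\lambda^+}=\lim_N\int k_N\Phi\,d\mu_{\lambda^+}.$$
The last integral equals $\iint K_N(x,y)f(y)g(x)\,d\mu_\lambda\,d\mu_\lambda$. This proves the claims.

**Step 3. Conclusion.** Suppose that (2.2) holds for a given $S$, and consider the $S$-term of $\partial_{x_l}K$. On $|t|\simeq R$ its integrand is bounded by a constant times
$$R^{-D-1}\prod_{i\in S}\Big(\frac{x_i+y_i}R\Big)^{2\lambda_i}.$$
Multiply by the left side of (4.4), and use $R^{-2\lambda_i}\le(x_i+R)^{-2\lambda_i}$ for $i\in S$. The result is $\lesssim R^{-1}V(x,R)^{-1}$. Summing over dyadic $R\gtrsim|x-y|$, we see that the $S$-term is
$$O\big(|x-y|^{-1}V(x,|x-y|)^{-1}\big).\tag{4.5}$$
Since $K$ is symmetric and continuous, this proves sufficiency.

For necessity we argue by induction on $|S|$. By Step 1 we may assume $S=I$, because removing the other negative indices changes neither $k$ nor (2.2). Given $t\in\mathbb R^n_+$, choose
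$$(x_i,y_i)=(3t_i/4,\,t_i/4)\quad\text{for }i\in I,\qquad(x_i,y_i)=(t_i,0)\quad\text{for }i\notin I.$$
For $i\notin I$ the measures of Lemma 3.7 are then point masses at $t_i$. Hence the $I$-term of $\partial_{x_l}K(x,y)$ has modulus comparable to
$$|H_I\partial_lk(t)|\prod_{i\in I}t_i^{-2\lambda_i}.$$
The full derivative satisfies (4.5) by assumption, and all the other terms satisfy it by induction. At our point (4.5) is $O(|t|^{-Q-1})$. Since $Q=D+2\sum_{i\in I}\lambda_i$, this gives (2.2). ∎

### 4.3. Proof of Theorem 2.3

**Step 1. One frequency.** Let $G$ be supported in $[1/4,4]$, with $|\hat G(\tau)|\le\langle\tau\rangle^{-a-\delta}$ for some $\delta>0$. If $A$ has order $\nu$ and $R\ge8$, then, locally uniformly in $r>0$,
$$AG^R(r)=R\sum_\pm\int G(s)\sigma(r,\pm Rs)e^{\pm iRrs}ds=O(R^{\nu+1-a-\delta}).$$
By (3.4), the term of (3.3) with index $R\ge8$ is therefore $O(R^{-\delta}/V(x,R))$.

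Group the pieces with $R<8$ into a single one. Lemma 3.4 applies directly to that piece, since the $\kappa_j^G$ are entire and their derivatives are locally uniformly bounded. We get
$$|K_G(x,y)|+|\nabla K_G(x,y)|\lesssim\frac{\langle x-y\rangle^{-\delta}}{V(x,\langle x-y\rangle)}.\tag{4.6}$$

**Step 2. Sufficiency.** Write $F=\sum_{j\in\mathbb Z}G_j(2^{-j}\cdot)$, where $G_j=\eta F(2^j\cdot)$ and $\eta$, supported in $[1/2,2]$, generates a dyadic partition of unity. Assume $(Z_\delta)$ with $0<\delta<1$, and put $\rho=|x-y|$. By (4.6) and scaling, the kernel $K_j$ of the $j$-th term satisfies
$$|K_j|+2^{-j}|\nabla K_j|\lesssim(1+2^j\rho)^{-\delta}\,V(x,2^{-j}+\rho)^{-1}.$$
Summation gives the growth estimate. The smoothness estimates follow from
$$\sum_j\min(1,2^jh)(1+2^j\rho)^{-\delta}\lesssim(h/\rho)^\delta,\qquad h<\rho/2 .$$
This proves sufficiency in (a).

For (b) we use interpolation with change of measure, following Duoandikoetxea and Rubio de Francia [DR]. Restrict $\hat G_j$ to $2^\ell\le\langle\tau\rangle<2^{\ell+1}$, invert the Fourier transform, and multiply by a fixed function in $C_c^\infty(1/4,4)$ equal to $1$ on $[1/2,2]$. Call the result $G_{j,\ell}$, and let $T_\ell$ correspond to the symbol $\sum_jG_{j,\ell}(2^{-j}\cdot)$. For small $\varepsilon>0$, condition $(Z_{-\varepsilon})$ gives
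$$\|T_\ell\|_{L^2\to L^2}\lesssim2^{-\ell(a-1-\varepsilon)},\qquad|\hat G_{j,\ell}(\tau)|\lesssim2^{2\varepsilon\ell}\langle\tau\rangle^{-a-\varepsilon}.$$
Since $a>1$, we have $T=\sum_{\ell\ge0}T_\ell$. By the preceding argument, $T_\ell$ has an $\varepsilon$-standard kernel with constant $O(2^{2\varepsilon\ell})$.

If $w\in A_2$, then $w^{1+\sigma}\in A_2$ for some $\sigma>0$ controlled by the $A_2$ constant. Calderón–Zygmund theory bounds $T_\ell$ on $L^2(w^{1+\sigma}d\mu_\lambda)$ by $O(2^{2\varepsilon\ell})$. By Stein–Weiss interpolation, its norm on $L^2(wd\mu_\lambda)$ is
$$O\big(2^{\ell[2\varepsilon-\sigma(a-1-\varepsilon)]/(1+\sigma)}\big).$$
This is summable for small $\varepsilon$. Rubio de Francia's extrapolation theorem gives the other values of $p$.

**Step 3. Necessity.** Let $C_*^\sigma=B^\sigma_{\infty,\infty}$, $\sigma\in\mathbb R$. A pseudodifferential operator of order $\nu$ maps $C_*^\sigma$ locally into $C_*^{\sigma-\nu}$ [T]. The map $A_{0,e}$ is elliptic of order $a-1$. Hence $A_{0,e}F\in C_*^\sigma$ implies that the cosine transform of $F$ belongs to $C_*^{\sigma+a-1}$ near the point $1$. Evaluating its Littlewood–Paley pieces of frequency $\pm R$ at that point, we find
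$$\Big|\int F(Rs)\eta(s)e^{\pm iRs}ds\Big|\lesssim R^{-a-\sigma}\big(\|A_{0,e}F\|_{C_*^\sigma}+\|F\|_\infty\big),\qquad R\ge1,\tag{4.7}$$
for every $\eta\in C_c^\infty(0,\infty)$.

If $T$ has a $\delta$-standard kernel, then $A_{0,e}F\in C^\delta$ by (4.1). Applying (4.7) to all dilates of $F$ gives $(Z_\delta)$. This completes (a).

Finally, assume the weighted bounds in (b). Let $\varepsilon>0$ be small, $p=1+\varepsilon$ and $t=R^{-2}\le1$. Fix $y$, and let $h\ge0$ be supported in the slice $\{x:(x,y)\in\operatorname{supp}\phi\}$, with $\int h\,d\mu_\lambda=1$. Let $h^*$ be its Hardy–Littlewood maximal function.

By the Coifman–Rochberg theorem, $w=(h^*)^{1-\varepsilon}$ is an $A_1$ weight with constant independent of $h$. Moreover $w\lesssim1$ on $B(y,c_0/2)$, so the averages of $w$ over all balls centred at $y$ are bounded. Using (2.1), we get
$$\int|K_{F_t}(x,y)|^ph(x)^{1-\varepsilon}d\mu_\lambda(x)\lesssim\int W_t(x,y)^pw(x)\,d\mu_\lambda(x)\lesssim V(y,1/R)^{-\varepsilon}\lesssim R^{D\varepsilon}.$$
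Taking the supremum over $h$ shows that $\|K_{F_t}\|_{L^{1/\varepsilon}(\operatorname{supp}\phi)}\lesssim R^{D\varepsilon}$.

Since $L^{1/\varepsilon}(\mathbb R)\subset C_*^{-\varepsilon}$, Lemma 3.6 gives $\|A_{0,e}F_t\|_{C_*^{-\varepsilon}}\lesssim R^{D\varepsilon}$. Apply (4.7) to $F_t$, with $e^{s^2}\eta(s)$ in place of $\eta$. This yields
$$\Big|\int F(Rs)\eta(s)e^{\pm iRs}ds\Big|\lesssim R^{-a+(D+1)\varepsilon}.$$
The hypothesis is invariant under dilations of $F$, so $(Z_\delta)$ holds for every $\delta<0$. ∎

## References

[BCN] J. J. Betancor, A. J. Castro, A. Nowak, *Calderón–Zygmund operators in the Bessel setting*, Monatsh. Math. 167 (2012); arXiv:1012.5638.

[CS] A. J. Castro, T. Z. Szarek, *Calderón–Zygmund operators in the Bessel setting for all possible type indices*, Acta Math. Sin. (Engl. Ser.) 30 (2014); arXiv:1110.5659.

[DR] J. Duoandikoetxea, J. L. Rubio de Francia, *Maximal and singular integral operators via Fourier transform estimates*, Invent. Math. 84 (1986).

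[DPW] J. Dziubański, M. Preisner, B. Wróbel, *Multivariate Hörmander-type multiplier theorem for the Hankel transform*, J. Fourier Anal. Appl. 19 (2013); arXiv:1110.2348.

[GS] G. Garrigós, A. Seeger, *Characterizations of Hankel multipliers*, Math. Ann. 342 (2008); arXiv:0708.2828.

[KP] E. Kania, M. Preisner, *Sharp multiplier theorem for multidimensional Bessel operators*, J. Fourier Anal. Appl. 25 (2019); arXiv:1806.01060.

[KST] C. E. Kenig, R. J. Stanton, P. A. Tomas, *Divergence of eigenfunction expansions*, J. Funct. Anal. 46 (1982).

[MS] B. Muckenhoupt, E. M. Stein, *Classical expansions and their relation to conjugate harmonic functions*, Trans. Amer. Math. Soc. 118 (1965).

[NS] A. Nowak, K. Stempak, *Riesz transforms for multi-dimensional Laguerre function expansions*, Adv. Math. 215 (2007).

[T] M. E. Taylor, *Partial Differential Equations II, III*, Springer, 1996, Chapter 7 and Chapter 13, §8.

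[W] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, Cambridge University Press, 1966.
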